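# A graph formula for the reduced virtual cycles of punctured R-maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Janda and Ruan attach to a smooth complete intersection a family of reduced virtual cycles on moduli of punctured R-maps. The integrals of these cycles, the effective invariants, are the unknown input of the logarithmic gauged linear sigma model. For Calabi–Yau threefolds and a few other cases, they reduced these invariants to a short list of basic ones.

We give a closed graph formula for the cycles themselves, pushed forward to the moduli of stable maps. It holds for every smooth complete intersection, genus, curve class, set of negative contact orders and power of $\psi_{\min}$. Consequently, with no hypothesis on dimensions, the reduced theory is generated by one class for each genus and curve class.

We apply the formula to their conjecture on tautological effective cycles. In Chow, the conjecture is true for complete intersections in products of projective spaces and false for the theta divisor of an abelian surface. In cohomology, it is equivalent to the Levine–Pandharipande conjecture.

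## 1. Introduction

### 1.1. Overview

**1.1.1. Effective invariants.** In higher genus, the Gromov–Witten theory of a complete intersection is not obtained from that of the ambient space by inserting an Euler class. In log GLSM [CJR21], the discrepancy is carried by the punctured R-maps of [CJR].

We work in the setting of [CJR, §9.1]. Let $X$ be a smooth projective variety and $N$ a line bundle on $X$. Let $W$ be a section of $N$ transverse to zero, with zero locus $\iota\colon Z\hookrightarrow X$. The target is $\infty=X\times B\mathbb C^*_\omega$, with $\mathcal O(\infty)=N\boxtimes\mathcal L_\omega^{-1}$ and superpotential $W$. A smooth complete intersection, cut out by a section $s$ of a bundle $\mathbf E$ on $\mathcal X$, is included by taking
$$X=\mathbb P(\mathbf E^\vee),\qquad N=\mathcal O(1),\qquad W=s .$$

**1.1.2. Earlier work.** The determination theorem of Chen–Janda–Ruan [CJR, Corollaries 1.24 and 9.24] reduces effective invariants to *basic* ones, of which the quintic threefold has $\lfloor\frac{2g-2}{5}\rfloor+1$ in genus $g$. This theorem is numerical. It requires $H^1(X)=0$ and the non-positivity of the relevant virtual dimensions. The same paper computes the genus one theory for ample $N$ and proves vanishing for most Fano complete intersections in projective space.

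Later work has gone in the other direction. The tropical decomposition formula [CJR-I] and the localization formula used in [GJR] express Gromov–Witten invariants through effective invariants, which remain unknowns.

For the *canonical* virtual cycle there are formulas of Pixton type [JPPZ, BHPSS, FWY, CH]. By [CJR, Theorem 1.9], these see only the product of the reduced cycle with a divisor class. Our aim is a formula for the reduced cycle itself.

### 1.2. The graph formula

**1.2.1. Effective classes.** A *type* is a triple $\tau=(g,\beta,m)$ with $m\in\mathbb N^n$, where $\beta\neq0$ or $2g-2+n>0$. Put
$$d(\tau)=2g-2-\beta\cdot N-\sum_i m_i .$$
Call $\tau$ *admissible* if $d(\tau)\ge0$, and *balanced* if $d(\tau)=0$.

For balanced $\tau$, let $\mathscr R_\tau$ be the stack $\mathscr R^\diamondsuit$ of [CJR] with contact orders $c_i=-1-m_i$. By the balancing condition, every nonempty moduli space of the reduced theory is of this form. With $\rho$ the map to stable maps, set
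$$\mathsf E^k_\tau=\rho_*\big(\psi_{\min}^k\cap[\mathscr R_\tau]^{\rm red}\big)\in A_*\big(\overline M_{g,n}(X,\beta)\big).$$
These classes determine all effective invariants and effective cycles.

For admissible $\tau$, let $\tau^+$ be the balanced type obtained by appending $d(\tau)$ entries $1$ to $m$. Let $\pi$ forget the new markings, and put
$$\mathsf E_\tau=\frac1{d(\tau)!}\,\pi_*\mathsf E^0_{\tau^+}.$$
Finally, for any type put
$$\mathsf Z_\tau=(-1)^{\beta\cdot N+1-g}\prod_{i=1}^n\prod_{j=1}^{m_i}\big(j\psi_i-\mathrm{ev}_i^*c_1(N)\big)\cap\iota_*[\overline M_{g,n}(Z,\beta)]^{\rm vir}.$$

**1.2.2. Two universal classes.** Let $L$ be a line bundle on a smooth projective variety $P$. Let $D_0$ and $D_\infty$ be the sections of $Y=\mathbb P(L\oplus\mathcal O)$ with normal bundles $L$ and $L^{-1}$. Fix contact orders $k=(k_1,\dots,k_s)$ along $D_\infty$, and consider the following push-forwards to the moduli $\overline M(P)$ of stable maps to $P$.

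* For connected maps to $Y$ relative to $D_\infty$, write the push-forward of the virtual class as $\mathsf C(L;k)\cap[\overline M(P)]^{\rm vir}$.
* For connected rubber maps with no contact along $D_0$, let $\Psi$ be the target cotangent class at $D_0$. Write the push-forward of $[\,\cdot\,]^{\rm vir}/(t-\Psi)$ as $\mathsf D(L;k;t)\cap[\overline M(P)]^{\rm vir}$.

By Proposition 3.1, $\mathsf C$ and $\mathsf D$ are computable tautological classes on the Picard stack. They can therefore be evaluated on any line bundle on any family of curves. The class $\mathsf D$ vanishes unless $\deg L+\sum k_j=0$, and its $t^{-1}$-coefficient is the double ramification cycle.

**1.2.3. Layered graphs.** A *layered graph* of type $\tau$ is a connected stable dual graph $\Gamma$ for $\overline M_{g,n}(X,\beta)$, together with a weight $k_e\geq1$ on each edge and a *depth* in $\{0,\dots,h\}$ on each vertex. We require that the depths $1,\dots,h$ all occur and that every edge joins vertices of different depths.

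Give the $i$th leg the order $m_i$, and give the shallower half of an edge $e$ the order $k_e-1$. For each $j$, every connected component of the subgraph spanned by the vertices of depth $\le j$ then has a type. In particular, a vertex $v$ of depth $0$ has a type $\tau_v$. We call $\Gamma$ *admissible* if all these types are admissible.

For a vertex $w$ of positive depth, let $k_w$ list the weights of the edges arriving from shallower vertices, and let $x_e$ be the corresponding points. Put
$$M_w=\omega_w\otimes f^*N^{-1}\Big(\sum_e x_e-\sum_y m_y\,y\Big),$$
where $y$ runs over the other special points of $w$ and $m_y$ is the order of $y$. Write $\mathsf C_w=\mathsf C(M_w;k_w)$ and $\mathsf D_w(t)=\mathsf D(M_w;k_w;t)$.

Given classes $\gamma_v$ at the vertices of depth $0$ and $\gamma_w$ at the others, set
$$\langle\Gamma\mid\gamma_v;\gamma_w\rangle=\frac{\prod_ek_e}{|\mathrm{Aut}\,\Gamma|}\;\xi_{\Gamma*}\Delta^!\Big(\prod_v\gamma_v\times\prod_w\gamma_w\cap[\overline M_w(X)]^{\rm vir}\Big).$$
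Here $\Delta$ is the product of the diagonals of $X$ over the edges, and $\xi_\Gamma$ is the gluing map. Let $G_1(\tau)$ be the set of layered graphs with $h\le1$ whose vertices of depth $0$ have admissible types.

**Theorem 1.1.** *The following hold in $A_*(\overline M_{g,n}(X,\beta))$, and both graph sums are finite.*

1. *For admissible $\tau$,*
$$\mathsf E_\tau=\sum_{\Gamma\ \rm admissible}(-1)^{h(\Gamma)+1}\,\langle\Gamma\mid\mathsf Z_{\tau_v};\mathsf C_w\rangle .$$
2. *For balanced $\tau$,*
$$\sum_{k\ge0}t^{-k}\,\mathsf E^k_\tau=-\sum_{\Gamma\in G_1(\tau)}\langle\Gamma\mid-\mathsf E_{\tau_v};\mathsf D_w(t)\rangle .$$

Only classes of $Z$ with $\beta_v\cdot N\le2g_v-2$ occur. For example, when $\tau=(1,0,(0))$ there are two graphs, and
$$\mathsf E_\tau=[\overline M_{1,1}(X,0)]^{\rm vir}-\iota_*[\overline M_{1,1}(Z,0)]^{\rm vir}.\tag{1.1}$$
Expanding the Euler classes recovers [CJR, Proposition 9.9].

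### 1.3. Reduction to basic effective classes

For $\beta\cdot N\le2g-2$, define the *basic effective class*
$$\mathsf B_{g,\beta}=\mathsf E_{(g,\beta,\emptyset)}\in A_*\big(\overline M_{g,0}(X,\beta)\big).$$
For $(g,\beta)=(1,0)$ use the class (1.1) instead. Up to a factorial, $\mathsf B_{g,\beta}$ is the push-forward of the reduced cycle with all contact orders $-2$. Whenever the basic effective invariant of [CJR] is defined, it is the degree of this cycle.

Say that a class is *generated* by a collection if it is obtained from that collection and from the virtual classes of stable maps to $X$ by the following operations:

* linear combinations;
* multiplication by $\psi_i$ and $\mathrm{ev}_i^*c_1(N)$;
* pull-back and push-forward along maps forgetting a marking;
* gluing.

**Theorem 1.2.** *For every $(X,N,W)$, each of the following collections generates the other two:*

1. *all the classes $\mathsf E^k_\tau$;*
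2. *the basic effective classes $\mathsf B_{g,\beta}$;*
3. *the classes $\iota_*[\overline M_{g,n}(Z,\beta)]^{\rm vir}$ with $\beta\cdot N\le 2g-2$.*

This extends the reduction to basic invariants from numbers to cycles. It also removes the hypotheses on $H^1(X)$ and on the virtual dimension. If $N$ is ample, there are finitely many basic classes in each genus.

### 1.4. Tautological effective cycles

*Effective cycles* are the push-forwards to $\overline M_{g,n}$ of the classes $\prod_i\mathrm{ev}_i^*\alpha_i\cap\mathsf E^k_\tau$, with $\alpha_i$ from $X$. Replacing $\mathsf E^k_\tau$ by $\iota_*[\overline M_{g,n}(Z,\beta)]^{\rm vir}$ defines the *ambient Gromov–Witten classes* of $Z$.

Conjecture 9.38 of [CJR] predicts, in cohomology and in Chow, that effective cycles are tautological whenever the Gromov–Witten classes of $X$ are.

**Theorem 1.3.** *Work in cohomology or in Chow. In the second case, assume that the diagonal of $X$ has a Künneth decomposition in Chow. Suppose that $X$ has tautological Gromov–Witten classes. Then the following are equivalent:*

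1. *all effective cycles are tautological;*
2. *all ambient Gromov–Witten classes of $Z$ are tautological;*
3. *those with $\beta\cdot N\le2g-2$ are tautological.*

Combining this with a theorem of Maulik–Ranganathan [MR] gives:

**Corollary 1.4.** *Let $\mathcal X$ be a product of projective spaces and $\mathbf E$ a direct sum of ample line bundles. Then all effective cycles are tautological in Chow, and hence in cohomology.*

This is the statement asked for in [CJR, Remark 9.26]. As explained there, it implies that the $\lfloor\frac{2g-2}5\rfloor+1$ basic numbers of the quintic determine all of its genus $g$ effective cycles in Chow, for $g\geq 2$.

**Theorem 1.5.**

1. *The conjecture is false in Chow, even for ample $N$. It fails for the theta divisor in the Jacobian of a suitable genus two curve.*
2. *The conjecture holds in cohomology for all $(X,N,W)$ if and only if every smooth projective variety has tautological Gromov–Witten classes in cohomology.*

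The last property is the conjecture of Levine–Pandharipande [LP, ABPZ], which we do not settle.

**Remark 1.6.** Theorem 1.1 takes the low-degree Gromov–Witten classes of $Z$ as input, so it produces no new Gromov–Witten invariants of the quintic. The example in Theorem 1.5(1) shows that some such input is necessary.

By [CJR, Corollary 9.33], our results carry over to the logarithmic roots $\infty^{1/\ell}$, which include the FJRW target of the quintic. We do not treat orbifold $X$.

### 1.5. Plan of the paper

In §2 we construct one linear map that produces both $\mathsf Z_\tau$ and $\mathsf E^k_\tau$ from cycles that do not depend on $X$. It is a form of cosection localization [KL] and of the reduced theory of [CJR21]. It is also close in spirit to the Fourier transform of [FYZ].

In §3 we prove relations among those cycles, using the approximation method of [BHPSS]. In §4 we invert the relations, following the strategy of [FP05, MP] for relative invariants. The case $m=0$ of the intermediate formula (4.1) is a counterpart of the tropical decomposition formula [CJR-I]. Tautological classes are treated in §5.

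### 1.6. Notations

We work over $\mathbb C$ with rational coefficients. Perfect obstruction theories are written in tangent form, and their virtual pull-backs are those of [Ma]. For a section $s$ of a bundle $E$, we write $e(E,s)$ for the localized top Chern class. Projective bundles parameterize lines.

## 2. The reduced theory as a transform

### 2.1. The base

Fix an ample line bundle $H$ with $H\otimes N^{\pm1}$ ample, and write $\overline M=\overline M_{g,n}(X,\beta)$. Let $\mathfrak B=\mathfrak B_{g,n}$ be the stack of prestable $n$-pointed genus $g$ curves with two line bundles $\mathcal N,\mathcal H$ of degrees $\beta\cdot N$ and $\beta\cdot H$, subject to two conditions:

* $|\deg\mathcal N|\le\deg\mathcal H$ on every component;
* $\omega^{\log}\otimes\mathcal H^3$ is ample.

This is a smooth quotient stack of finite type, and its universal curve is $\mathfrak B_{g,n+1}$.

Let $\mathcal E$ be the Atiyah algebra of the pair $(N,H)$, an extension of $T_X$ by $\mathcal O^2$. The map $u\colon\overline M\to\mathfrak B$ given by $(f^*N,f^*H)$ has the perfect obstruction theory $\mathbb E=R\pi_*f^*\mathcal E$, and $u^![\mathfrak B]=[\overline M]^{\rm vir}$. Differentiating $W$ gives a map $\mathcal E\to N$, which is surjective by transversality. Let $\mathcal E_W$ be its kernel.

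Choose a resolution $R\pi_*\mathcal N=[E^0\xrightarrow{\partial}E^1]$ by vector bundles on which the scalar automorphisms of $\mathcal N$ act with weight one. Put $F=(E^1)^\vee$ and
$$\mathfrak N=\{a\in E^0:\partial a=0\},\qquad\mathfrak S=\{p\in F:\partial^\vee p=0\}.$$
These stacks parameterize sections of $\mathcal N$ and, by Serre duality, sections of $\omega\otimes\mathcal N^{-1}$. The section $f^*W$ lifts $u$ to a map $\phi\colon\overline M\to\mathfrak N$, which has the perfect obstruction theory $R\pi_*f^*\mathcal E_W$.

### 2.2. Reduced pull-backs

A *linear system* is a proper morphism $T\to\mathfrak B$ of Deligne–Mumford type, together with a subbundle $G\subset F_T$ contained in $\mathfrak S_T$. The induced map $j\colon G\to\mathfrak S$ is proper.

The section $\partial a$ takes values in the annihilator $G^\perp\subset E^1_T$. Hence $[E^0\to G^\perp]$ is a perfect obstruction theory for $\mathfrak N_T\to T$.

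Let $\mathbb E_G$ be the fibre of the composition $\mathbb E\to R\pi_*\mathcal N\to G^\vee[-1]$. It sits in a triangle
$$R\pi_*f^*\mathcal E_W\longrightarrow\mathbb E_G\longrightarrow[E^0\to G^\perp]$$
compatible with the tangent complexes of $\overline M_T\to\mathfrak N_T\to T$. So $\mathbb E_G$ is a perfect obstruction theory for $\overline M_T\to T$. By functoriality, its virtual pull-back is
$$u_G^!\gamma=\phi^!\big(e(G^\perp,\partial a)\cap\mathrm{pr}^*\gamma\big),\qquad\gamma\in A_*(T).\tag{2.1}$$
Throughout, $\mathrm{pr}^*$ denotes flat pull-back along the evident vector bundle. We write $\rho\colon\overline M_T\to\overline M$ for the projection.

### 2.3. The transform

**Proposition 2.1.** *There is a homomorphism $\Phi\colon A_*(\mathfrak S)\to A_*(\overline M)$ that commutes with Chern classes from $\mathfrak B$ and has the following properties.*

1. *For every linear system, $\Phi(j_*\mathrm{pr}^*\gamma)=(-1)^{\operatorname{rk}G}\rho_*u_G^!\gamma$.*
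2. *For the virtual class $[\mathfrak S]^{\rm vir}=e((E^0)^\vee,\partial^\vee p)\cap[F]$,*
$$\Phi([\mathfrak S]^{\rm vir})=(-1)^{\beta\cdot N+1-g}\,\iota_*[\overline M_{g,n}(Z,\beta)]^{\rm vir}.$$

Part (2) is a version of the $p$-field theorem [CL, KO, CJW]. We prove it directly.

*Proof.* **Construction.** Let $\mathbb P=\mathbb P(F\oplus\mathcal O)$, and let $\overline{\mathfrak S}\subset\mathbb P$ be the zero locus of the section $\partial^\vee p$ of $(E^0)^\vee(1)$. Put
$$K=\ker\big(E^1\oplus\mathcal O\to\mathcal O(1)\big).$$
On $\overline{\mathfrak S}\times_{\mathfrak B}E^0$ we have $\langle p,\partial a\rangle=0$, so $s=(\partial a,0)$ is a section of $K$. Its zero locus is $\overline{\mathfrak S}\times_{\mathfrak B}\mathfrak N$, and the projection $q$ from this locus to $\mathfrak N$ is proper.

Given $\gamma\in A_*(\mathfrak S)$, choose an extension $\bar\gamma\in A_*(\overline{\mathfrak S})$ and put
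$$\Phi(\gamma)=\phi^!\,q_*\big(e(K,s)\cap\mathrm{pr}^*\bar\gamma\big).$$
Along the hyperplane at infinity, $K$ has a trivial summand in which $s$ has zero component. So $e(K,s)$ kills the classes supported there, and $\Phi$ is well defined.

**Proof of (1).** Extend the class by pulling $\gamma$ back to $\mathbb P(G\oplus\mathcal O)$. There we have an exact sequence
$$0\to G^\perp\to K\to K_G\to0,\qquad K_G=\ker\big(G^\vee\oplus\mathcal O\to\mathcal O(1)\big),$$
and $s$ lies in $G^\perp$. Hence $e(K,s)=c_{\rm top}(K_G)\,e(G^\perp,\partial a)$. The class $c_{\rm top}(K_G)$ has degree $(-1)^{\operatorname{rk}G}$ on the fibres over $T$. Now apply (2.1).

**Proof of (2).** Consider
$$\theta=q_*\Big(e(K,s)\,e\big((E^0)^\vee(1),\partial^\vee p\big)\cap[\mathbb P\times_{\mathfrak B}E^0]\Big)\in A_{\dim\mathfrak B}(\mathfrak N).$$
Over the locus $a\ne0$, pairing with $a$ is a surjection $(E^0)^\vee(1)\to\mathcal O(1)$. It sends $\partial^\vee p$ to $\langle p,\partial a\rangle$, which is also the image of $s$ under $E^1\oplus\mathcal O\to\mathcal O(1)$. By the Whitney formula and commutativity, the product of the two localized classes over this locus contains the factor
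$$e(K,s)\,e\big(\mathcal O(1),\langle p,\partial a\rangle\big)=e\big(E^1\oplus\mathcal O,(\partial a,0)\big)=0 .$$
By excision, $\theta$ comes from the zero section $\mathfrak B\subset\mathfrak N$. By dimension, it equals $c[\mathfrak B]$ for a locally constant number $c$.

To find $c$, push forward to $E^0$. The class $c_{\rm top}(K^\vee)$ represents the zero section of $F\subset\mathbb P$, on which $\mathcal O(1)$ is trivial. Thus $\theta$ pushes forward to $(-1)^{\operatorname{rk}E^0+\operatorname{rk}E^1}c_{\rm top}(E^0)$, whereas $[\mathfrak B]$ pushes forward to $c_{\rm top}(E^0)$. The latter class is nonzero on every component, as one sees by restricting to the $B\mathbb G_m$ that scales $\mathcal N$. Therefore $c=(-1)^{\chi(\mathcal N)}$.

Finally, the preimage of the zero section under $\phi$ is $\overline M_{g,n}(Z,\beta)$, and $\mathcal E_W|_Z$ is the Atiyah algebra of $(N,H)|_Z$. So $\phi^![\mathfrak B]=\iota_*[\overline M_{g,n}(Z,\beta)]^{\rm vir}$. ∎

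### 2.4. Gluing

Let $\Gamma$ be a stable graph for $\mathfrak B$, with the degrees of $\mathcal N$ and $\mathcal H$ specified at each vertex. The corresponding stratum has a finite map $\mathfrak B_\Gamma\to\mathfrak B$ and a smooth map $b\colon\mathfrak B_\Gamma\to\prod_v\mathfrak B_v$. Extension by zero gives an injection
$$\bigoplus_vH^0(\omega_v\otimes\mathcal N^{-1})\hookrightarrow H^0(\omega\otimes\mathcal N^{-1}).$$
Pulling back along $b$ and pushing forward therefore defines a map $\xi_{\Gamma*}\colon\bigotimes_vA_*(\mathfrak S_v)\to A_*(\mathfrak S)$.

**Lemma 2.2.** *Let $\zeta_v=j_*\mathrm{pr}^*\gamma_v$ come from linear systems $(T_v,G_v)$, where $G_v=0$ is allowed. Then*
$$\Phi\Big(\xi_{\Gamma*}\prod_v\zeta_v\Big)=\sum\xi_{\Gamma*}\Delta^!\prod_v\Phi(\zeta_v),$$
*where the sum is over the decompositions $\beta=\sum\beta_v$ with the specified degrees.*

*Proof.* The bundle $G=\bigoplus G_v$ on $\mathfrak B_\Gamma\times_{\prod\mathfrak B_v}\prod T_v$ is a linear system. The map $\mathbb E\to G^\vee[-1]$ factors through restriction to the vertices. So the normalization sequence gives a triangle
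$$\mathbb E_G\longrightarrow\bigoplus_v\mathbb E_{G_v}\longrightarrow\bigoplus_e\mathrm{ev}_e^*\mathcal E .$$
The bundle $\mathcal E$ is the normal bundle of the diagonal $X\to X\times_{B\mathbb G_m^2}X$. As in the proof of the splitting axiom [Be], functoriality gives $u^!_G\,b^*=\Delta^!\prod_vu^!_{G_v}$. Now apply Proposition 2.1(1), whose signs are multiplicative. ∎

### 2.5. Punctured R-maps as a linear system

For a type $\tau$, let $\mathfrak S_\tau\subset\mathfrak S$ be the stack of sections of
$$M_\tau=\omega\otimes\mathcal N^{-1}\Big(-\sum_i m_ix_i\Big),$$
a line bundle of degree $d(\tau)$. The complex $R\pi_*M_\tau$ defines a virtual class $[\mathfrak S_\tau]^{\rm vir}$.

The open locus where the curve is smooth and $p\neq0$ is smooth, since it parameterizes effective divisors of degree $d(\tau)$. Let $[\mathfrak S_\tau]^{\rm main}$ be the class of its closure. This class is zero if $\tau$ is not admissible.

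Now let $\tau$ be balanced. Let $\mathfrak M^\diamondsuit$ be the universal stack of punctured maps with contact orders $-1-m_i$ and uniform extremal degeneracies [CJR, §4.1.3]. Let $T_\tau$ be its fibre product with $\mathfrak B$ over the Picard stack, using the line bundle $\mathcal N\otimes(\omega^{\log})^{-1}$. We use three facts.

* The map $T_\tau\to\mathfrak B$ is proper [ACGS, §3], and $T_\tau\times_{\mathfrak B}\overline M=\mathscr R_\tau$ [CJR, §2.6].
* The locus of smooth curves in $T_\tau$ is reduced and dense [CJR, Lemma 2.7 and §4.1.3].
* There is a universal section $p$ of $M_\tau\otimes\mathcal O(e_{\max})$. On a component of degeneracy $e$, it vanishes according to $e_{\max}-e$. In particular it is nonzero on every fibre [CJR, Lemma 3.11].

Thus $(T_\tau,\mathcal O(-e_{\max}))$ is a linear system. Let $V_\tau$ be the total space of this line bundle. It has a dense open substack $V_\tau^\circ$ parameterizing smooth curves with a nowhere vanishing section of $M_\tau$.

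The cosection of [CJR, §3.3] is obtained from the derivative of $pW$, so it is our map $\mathbb E\to\mathcal O(e_{\max})[-1]$. The extra line bundle $\mathcal H$ only changes the base by a smooth morphism. Hence $u_G^![T_\tau]=[\mathscr R_\tau]^{\rm red}$.

**Corollary 2.3.** *We have*
$$\Phi\big([\mathfrak S_\tau]^{\rm vir}\big)=\mathsf Z_\tau,\qquad\Phi\big([\mathfrak S_\tau]^{\rm main}\big)=-\mathsf E_\tau,\qquad\Phi\big(j_*(\psi_{\min}^k\cap[V_\tau])\big)=-\mathsf E^k_\tau,$$
*for arbitrary, admissible and balanced $\tau$, respectively. The class $[\mathfrak S_\tau]^{\rm main}$ comes from a linear system.*

*Proof.* The substack $\mathfrak S_\tau\subset\mathfrak S$ is cut out, compatibly with the obstruction theories, by the jets of $p$ at the markings. The jet bundle has Chern roots $j\psi_i-c_1(\mathcal N|_{x_i})$ for $1\le j\le m_i$. So the first formula follows from Proposition 2.1(2). The third follows from Proposition 2.1(1).

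For the second, regard $T_{\tau^+}$ as a stack over $\mathfrak B_{g,n}$ by forgetting the additional markings. Stabilization changes neither $H^0(\omega\otimes\mathcal N^{-1})$ nor $\mathbb E$, so we obtain a linear system over $\mathfrak B_{g,n}$. The map from $V_{\tau^+}$ to the main component orders the zeros of a general section, so it has degree $d(\tau)!$. Proposition 2.1(1) now gives the claim. ∎

## 3. Relations over the Picard stack

### 3.1. Input from relative Gromov–Witten theory

We keep the notation $P,L,Y,D_0,D_\infty$ of §1.2.2, and use three known results.

**(R1) Degeneration** [Li; AF]. Degenerate $Y$ to the normal cone of $D_0$, and contract back to $Y$. Then $[\overline M(Y)]^{\rm vir}$ is a sum over bipartite graphs with weights $k_e$. Each graph contributes $\prod k_e/|\mathrm{Aut}|$ times the push-forward of
$$\Delta^!\Big(\prod_v[\overline M_v(Y,D_0)]^{\rm vir}\times\prod_w[\overline M_w(Y,D_\infty)]^{\rm vir}\Big).$$
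All vertex moduli have connected domains. Here the product rule is used: the virtual class of relative maps with disconnected domain pushes forward to the product of the connected ones.

**(R2) The boundary divisor** [Ka, Theorem 4.1.1; GV05, §3]. On $\overline M(Y,D_0)$, let $\delta$ be the Cartier pseudo-divisor where the target is expanded. It is cut out by the product of all the smoothing parameters of the target. For $k\ge1$, the class $\delta^k\cap[\overline M(Y,D_0)]^{\rm vir}$ is the sum, over splittings into a relative part and a nonempty rubber part, of $\prod k_e/|\mathrm{Aut}|$ times the push-forward of
$$\Delta^!\Big([\overline M^\bullet(Y,D_0)]^{\rm vir}\times\Psi^{k-1}\cap[\overline M^{\bullet\sim}]^{\rm vir}\Big).$$
Both parts may be disconnected, and $\Psi$ is the cotangent class at the far end of the rubber.

**(R3) Logarithmic comparison** [Ki; AMW]. The relative virtual class is the push-forward of the virtual class of Kim's stack of logarithmic maps to expansions. The latter has the obstruction theory $R\pi_*f^*T^{\log}$ over a log smooth base.

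By a tautological class on the Picard stack we mean, as in [BHPSS], a locally finite combination of decorated boundary strata. The decorations are $\psi$-classes, $c_1(L)$ at special points, and classes $\pi_*(c_1(\omega^{\log})^ac_1(L)^b)$.

**Proposition 3.1.**

1. *There are tautological classes $\mathsf C(L;k)$ and $\mathsf D(L;k;t)$ on the Picard stack that have the properties of §1.2.2 for every $(P,L)$. The class $\mathsf C$ has codimension $-\chi(L(\sum k_jx_j))$.*
2. *Consider rubber maps with disconnected domain, no contact along $D_0$, and components that are stable over $P$. Then $[\overline M^{\bullet\sim}]^{\rm vir}/(t-\Psi)$ pushes forward to $\prod_w\mathsf D_w(t)\cap[\overline M_w(P)]^{\rm vir}$.*

*Proof.* For $\mathsf D$, statement (1) is the formula for powers of the target cotangent class on the double ramification cycle [FWY, §4]; see also [CH].

For $\mathsf C$ we use [FWY, §3.1]. For $r\gg0$, the push-forward to $\overline M(P)$ of the virtual class of maps to the $r$th root stack of $Y$ along $D_\infty$ is a polynomial in $r$. Its constant term is the push-forward of the relative virtual class.

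Apply virtual localization for the fibrewise $\mathbb C^*$-action to the root stack, and take the coefficient of $t^0$. The vertex factors are Chern classes of the derived push-forwards of $L$ and of an $r$th root of $L^{-1}$. The edge factors involve only $\psi$-classes and $c_1(L)$. By the Grothendieck–Riemann–Roch calculation and the polynomiality in [JPPZ], the result is a tautological graph sum. Its coefficients depend on $(P,L)$ only through the degrees of $L$, and they are Laurent polynomials in $r$ for $r\gg0$. Let $\mathsf C$ be the constant term. Its codimension is the difference of the virtual dimensions.

For (2), consider maps to $Y\setminus D_0$ relative to $D_\infty$. The fixed locus of the fibrewise action is exactly the rubber space, and its virtual normal bundle has Euler class $t-\Psi$ [GV05]. This holds for connected and for disconnected domains. Localizing the product rule in (R1) gives the claim. ∎

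Part (2) is a rubber analogue of the product formula [CJR, Theorem 1.12].

### 3.2. Approximation

Fix $\tau$ and write $M=M_\tau$. Take $A=(\omega^{\log}\otimes\mathcal H^3)^a$, with $a$ so large that $A$ and $A\otimes M$ are fibrewise ample and globally generated, with vanishing $H^1$.

Let $U\to\mathfrak B$ parameterize base point free $(\ell+1)$-tuples of sections of $A\otimes M$ and of $A$. It is open in a vector bundle, and its complement has codimension at least $\ell$ in every fibre. Therefore *an identity in a given dimension in $A_*(\mathfrak S_\tau)$ can be checked on $\mathfrak S_\tau\times_{\mathfrak B}U$ for $\ell\gg0$.*

Put $P=\mathbb P^\ell\times\mathbb P^\ell$ and $L=\mathcal O(1,-1)$. Let $\overline M(P)^\circ\subset\overline M(P)$ be the open locus where the pull-backs of $\mathcal O(1,0)$ and $\mathcal O(0,1)$ have vanishing $H^1$. It is smooth over the Picard stack via $L$.

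The tuples define a map $U\to\overline M(P)^\circ$ under which $L$ pulls back to $M$. This map is étale, because $(\mathcal N,\mathcal H)\mapsto(A\otimes M,A)$ is étale. Under it, $\mathfrak S_\tau\times_{\mathfrak B}U$ is the pull-back of the stack of stable maps to $Y\setminus D_\infty$, and the virtual classes agree. Every component of a curve in $U$ has positive degree in $P$.

The locus $\overline M(P)^\circ$ is preserved by restriction to subcurves, and its boundary strata are smooth over the products of the Picard stacks of their vertices. Hence, over $\overline M(P)^\circ$, the operation $\Delta^!$ takes flat pull-backs of classes defined over these Picard stacks to flat pull-backs. It thus agrees with the gluing of §2.4.

**Lemma 3.2.** *Over $\overline M(P)^\circ$, the virtual class of Kim's stack of maps to $(Y\setminus D_\infty,D_0)$ is its fundamental class. The locus of smooth curves in the unexpanded target is dense.*

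*Proof.* The log tangent bundle is the pull-back of the Atiyah algebra of $L$. By the Euler sequences, this is a quotient of $\mathcal O(1,0)^{\ell+1}\oplus\mathcal O(0,1)^{\ell+1}$. So $H^1(f^*T^{\log})=0$, and the stack is log smooth by (R3). ∎

### 3.3. The universal relations

In the next statement, graphs carry the degrees of $\mathcal N$ and $\mathcal H$ in place of curve classes. The classes at vertices of depth one are placed on the zero section $\mathfrak B_w\subset\mathfrak S_w$.

**Proposition 3.3.** *For every type $\tau$,*
$$[\mathfrak S_\tau]^{\rm vir}=\sum_{\Gamma\in G_1(\tau)}\frac{\prod k_e}{|\mathrm{Aut}\,\Gamma|}\,\xi_{\Gamma*}\Big(\prod_v[\mathfrak S_{\tau_v}]^{\rm main}\times\prod_w\mathsf C_w\Big).\tag{3.1}$$
*For balanced $\tau$,*
$$\sum_{k\ge0}t^{-k}j_*\big(\psi_{\min}^k\cap[V_\tau]\big)=\sum_{\Gamma\in G_1(\tau)}\frac{\prod k_e}{|\mathrm{Aut}\,\Gamma|}\,\xi_{\Gamma*}\Big(\prod_v[\mathfrak S_{\tau_v}]^{\rm main}\times\prod_w\mathsf D_w(t)\Big).\tag{3.2}$$

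*Proof.* We check both identities over $U$.

**Step 1: unstable vertices in (R1).** Restrict (R1) to maps avoiding $D_\infty$, and pull back to $U$.

A vertex $v$ of degree zero in $P$ would have no contact with $D_0$. It would then be the whole curve, which is impossible. So no vertex $v$ is contracted.

A vertex $w$ of degree zero in $P$ is contracted by stabilization, because every component of the stabilized curve has positive degree. Its neighbours are not contracted, so it has genus zero and at most two special points. Its contribution factors through the evaluation map to $P$. The virtual relative dimension of this map is:

* $k-1$, for one edge of weight $k$ and no leg;
* $k$, for one edge of weight $k$ and one leg;
* $k_1+k_2$, for two edges.

The push-forward therefore vanishes except in the first case with $k=1$. In that case the moduli space is $P$, and the effect of the vertex is to forget a simple contact point.

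**Step 2: the remaining vertices.** Delete the vertices of the first case. What remains is a layered graph with $h\le1$. At a vertex $v$ of depth $0$,
$$M|_{C_v}\Big(-\sum_ek_ex_e\Big)=\omega_v\otimes\mathcal N^{-1}\Big(-\sum_im_ix_i-\sum_e(k_e-1)x_e\Big)=M_{\tau_v}.$$
So exactly $d(\tau_v)$ simple contact points are forgotten at $v$, and they contribute a factor $1/d(\tau_v)!$ through the automorphism group. By Lemma 3.2, the relative virtual class at $v$ pushes forward to $d(\tau_v)!$ times the pull-back of $[\mathfrak S_{\tau_v}]^{\rm main}$.

At a vertex $w$ of depth $1$ we have $M|_{C_w}=M_w$, and the contribution is $\mathsf C_w$ by Proposition 3.1. This proves (3.1).

**Step 3: comparison of $\psi_{\min}$ and $\delta$.** Let $\tau$ be balanced. On $V_\tau$, let $\delta'$ be the sum of the zero section and the effective Cartier divisor defined by $e_{\max}-e_{\min}$. Its line bundle is $\mathcal O(-e_{\min})$, so its class is $\psi_{\min}$.

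Consider $V_\tau\times_{\mathfrak B}U$, and Kim's stack of maps to $(Y\setminus D_\infty,D_0)$ over $U$ with no contact points. Both are proper over $\mathfrak S_\tau\times_{\mathfrak B}U$. By Lemma 3.2, they share the dense open substack $V_\tau^\circ\times_{\mathfrak B}U$.

Take an arc whose generic point lies in this open substack. Let $\mu$ be the largest order of vanishing of $p$ along a component of the stable central fibre.

* By §2.5, the order of $\delta'$ along the arc is $\mu$.
* The order of $\delta$ is the order of vanishing of $p$ along the components in the last level of the expansion. A connected piece of that level has $\deg L<0$ unless it is the whole curve. In either case it has positive degree in $P$, so some component of it survives stabilization. Hence the order of $\delta$ is also $\mu$.

Thus $\delta$ and $\delta'$ have the same pull-back to a normal common modification. By the projection formula, their powers have the same push-forward to $\mathfrak S_\tau\times_{\mathfrak B}U$.

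**Step 4: proof of (3.2).** Apply (R2), and use $\sum_{k\ge1}t^{-k}\Psi^{k-1}=(t-\Psi)^{-1}$. There is no contact at the far end of the rubber, so each connected piece of a splitting has positive degree in $P$.

By the product rule and Lemma 3.2, the relative part contributes $\prod_v[\mathfrak S_{\tau_v}]^{\rm main}$. By Proposition 3.1(2), the rubber part contributes $\prod_w\mathsf D_w(t)$. The term $k=0$ corresponds to the graph with a single vertex, of depth $0$.

Finally, every graph of $G_1(\tau)$ with all $\mathsf D_w\ne0$ arises in this way. Indeed, $\sum_vd(\tau_v)=0$ for such a graph, so every $\tau_v$ is balanced. ∎

## 4. Determination of the effective classes

### 4.1. Proof of Theorem 1.1

The graph sums are finite, since there are finitely many stable graphs and admissibility bounds the weights.

Apply $\Phi$ to Proposition 3.3, using Lemma 2.2 and Corollary 2.3. Equation (3.2) becomes Theorem 1.1(2). Equation (3.1) becomes, for every type $\tau$,
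$$\mathsf Z_\tau=\sum_{\Gamma\in G_1(\tau)}\langle\Gamma\mid-\mathsf E_{\tau_v};\mathsf C_w\rangle.\tag{4.1}$$

It remains to invert (4.1). Put $\mathsf F=-\mathsf E$. Extend $\mathsf F$ and $\mathsf Z$ multiplicatively to finite, possibly empty, disjoint unions of admissible types. Multiplying (4.1) over the components gives
$$\mathsf Z=\mathsf F+\mathcal K\mathsf F,$$
where $\mathcal K$ is the linear operator given by the sum over possibly disconnected graphs with at least one vertex of depth one.

The positive integer $2g-2+n+3\beta\cdot H$ is additive over the vertices of a graph. Removing the vertices of depth one therefore lowers its total value, and $\mathcal K$ is locally nilpotent. Hence
$$\mathsf F=\sum_{h\ge0}(-1)^h\mathcal K^h\mathsf Z.$$
Each application of $\mathcal K$ attaches a nonempty deepest layer to a union of admissible types. So the value of $\mathcal K^h\mathsf Z$ on $\tau$ is the sum of $\langle\Gamma\mid\mathsf Z_{\tau_v};\mathsf C_w\rangle$ over the admissible layered graphs of depth $h$. This proves (1). ∎

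### 4.2. Proof of Theorem 1.2

By the splitting axiom and forgetful push-forward, a tautological class in $M_w$ capped with a virtual class of $X$ is generated by the virtual classes of $X$. Hence Theorem 1.1 shows that collection (3) generates collection (1). By definition, (1) generates (2).

We show that (2) generates (3) by induction on $g+\beta\cdot H$. Virtual classes are compatible with forgetful pull-back, so we may take $n=0$. The only exception is $(g,\beta)=(1,0)$, which is covered by (1.1).

In (4.1) for $\tau=(g,\beta,\emptyset)$, the graph with $h=0$ contributes $-\mathsf B_{g,\beta}$. In every other graph, each vertex $v$ of depth $0$ satisfies
$$g_v+\beta_v\cdot H<g+\beta\cdot H.$$
Otherwise the remaining vertices would form rational trees of degree zero without legs, and these are unstable.

By Theorem 1.1(1), the class $\mathsf E_{\tau_v}$ is generated by members of (3) that are covered by the induction hypothesis. This completes the proof. ∎

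## 5. Tautological effective cycles

### 5.1. Proof of Theorem 1.3

We first remove descendants. The standard argument uses a Künneth decomposition of the diagonal of $Z$, so we give one that does not.

**Lemma 5.1.** *Fix $g$ and $\beta$. Suppose that the ambient Gromov–Witten classes of $Z$ of genus $g$ and class $\beta$ are tautological for all $n$. Then they remain tautological after inserting descendant classes $\psi_i$. The same holds with $X$ in place of $Z$.*

*Proof.* Take any dual graph of stable maps of genus $g$, with degrees $d_v$. Glue the virtual classes of $Z$ along the diagonal of $Z$, and sum over the decompositions of $\beta$ with $\beta_v\cdot H=d_v$. Allow ambient insertions and $\psi$-classes at all half-edges.

We claim that the push-forward to $\prod\overline M_{g_v,n_v}$, taken over the vertices with $2g_v-2+n_v>0$, is a sum of products of tautological classes. We induct on the total power of $\psi$.

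By the divisor equation, adding a leg with insertion $H$ at $v$ multiplies the class by $d_v$, modulo terms with a smaller power of $\psi$. We may therefore assume $2g_v-2+n_v>0$ for all $v$. Each $\psi$-class is then its pull-back from $\overline M_{g_v,n_v}$ plus boundary divisors, and both kinds of term are covered by induction.

Suppose there are no $\psi$-classes. An insertion at an edge can be moved to a leg by subdividing the edge with a trivalent rational vertex of degree zero. The sum of our classes over all $(d_v)$ is now the pull-back of an ambient Gromov–Witten class along a gluing map. It has the required form by [GP03].

Adding $a_v$ legs with insertion $H$ at each $v$, and then forgetting them, gives the same conclusion for the sum weighted by $\prod_v d_v^{a_v}$. Interpolation separates the individual terms. ∎

We now prove Theorem 1.3. Clearly (2) implies (3).

Assume (3). Apply Theorem 1.1, and split every diagonal of $X$ by its Künneth decomposition. An effective cycle becomes a combination of classes obtained, by gluing and forgetting markings, from two kinds of classes:

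* descendant classes of $X$;
* ambient descendant classes of $Z$ with $\beta_v\cdot N\le2g_v-2$.

Vertices whose curves are unstable contribute numbers. All these classes are tautological by Lemma 5.1, so (1) holds.

Assume (1). Apply (4.1) with $m=0$, and split the diagonals in the same way. The vertices of depth $0$ contribute forgetful push-forwards of effective cycles, and the others contribute tautological classes. So (2) holds. ∎

### 5.2. Proof of Corollary 1.4

The variety $X=\mathbb P(\mathbf E^\vee)$ is smooth, projective and toric. Its diagonal has a Künneth decomposition in Chow, and its Gromov–Witten classes are tautological [GP99].

By [MR, Theorem A], the ambient Gromov–Witten classes of a smooth toric hypersurface are tautological in Chow whenever its Newton polytope has a regular unimodular triangulation. We may take $W$ general, because these classes are constant over the open subset of the affine space $H^0(N)$ that parameterizes transverse sections.

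Write $\mathcal X=\prod_a\mathbb P^{n_a}$ and $\mathbf E=\bigoplus_{j=1}^R\mathcal O(d_{j1},d_{j2},\dots)$. The Newton polytope of $W$ is
$$\Big\{(y,z):\ y\in\Delta_{R-1},\quad z^{(a)}\in\mathbb R_{\ge0}^{n_a},\quad\sum_iz^{(a)}_i\le\sum_jd_{ja}y_j\ \text{ for all }a\Big\}.$$
It is built from a point by repeatedly adding a coordinate that ranges between $0$ and a nonnegative integral affine function of the earlier coordinates. Such Nakajima polytopes have regular unimodular triangulations [HPPS, §2.2]. Theorem 1.3 now applies. ∎

### 5.3. Proof of Theorem 1.5(1)

Let $C$ be a smooth curve of genus two, embedded in its Jacobian $X$. Take $N=\mathcal O(C)$ and $Z=C$.

For $\beta\ne0$, the virtual classes of $X$ vanish, because the symplectic form gives a surjective cosection [KL]. For $\beta=0$, the Gromov–Witten classes are multiples of $\lambda_g^2$. Thus $X$ has tautological Gromov–Witten classes in Chow.

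Consider the balanced type $\tau=(2,[C],(0,\dots,0))$ with $n$ markings. Every effective divisor in the class $[C]$ is a translate of $C$. So in each graph of (4.1), exactly one vertex has nonzero class. If that vertex has depth one, the graph contributes zero.

If it has depth zero, admissibility forces it to have genus two and forces all $k_e=1$. The other vertices are then rational tails of degree zero and depth one. For such a tail, $M_w(x_e)$ has degree zero, so $\mathsf C_w$ has codimension $-1$ and vanishes. Therefore
$$\mathsf E^0_\tau=-\mathsf Z_\tau=\iota_*[\overline M_{2,n}(C,1)].$$
The space on the right is the Fulton–MacPherson compactification of the configuration space of $C$, and it has the expected dimension $n$.

The restriction $\mathrm{Pic}(X)_{\mathbb Q}\to\mathrm{Pic}(C)_{\mathbb Q}$ is surjective. Given distinct points $y_1,\dots,y_n\in C$, choose $\alpha_i$ restricting to $[y_i]$. The resulting effective cycle is the class of the point $(C,y_1,\dots,y_n)$ in $A_0(\overline M_{2,n})$.

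Such points span $A_0(\overline M_{2,n})$, whereas the tautological zero-cycles span a line [GV01]. The space $\overline M_{2,14}$ carries a nonzero holomorphic $17$-form [FP13], so $A_0(\overline M_{2,14})$ is infinite-dimensional by the Mumford–Roitman theorem. Hence one of these effective cycles is not tautological. ∎

### 5.4. Proof of Theorem 1.5(2)

If all smooth projective varieties have tautological Gromov–Witten classes, the conjecture follows from Theorem 1.3.

Conversely, assume the conjecture and let $Z$ be any smooth projective variety. The statement is known for $\dim Z\le1$ [Ja], so let $\dim Z\ge2$. Choose a very ample divisor $A$ on $Z$ with $K_Z+A$ ample.

The bundle $Q=\mathbb P(\mathcal O\oplus\mathcal O(2A))$ over $Z$ has disjoint sections $Z_0$ and $Z_\infty\sim Z_0+2A$, and $Z_\infty$ is base point free. A general $B\in|5Z_\infty|$ is smooth and disjoint from $Z_0$. Since $Z_0+B\sim2(3Z_\infty-A)$, there is a smooth double cover $X\to Q$ branched along $Z_0+B$.

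Its canonical divisor is the pull-back of
$$K_Q+3Z_\infty-A\sim K_Z+A+Z_\infty,$$
which is ample. Since $\dim X\ge3$, the unmarked moduli of stable maps to $X$ have negative virtual dimension whenever $g\geq1$ and $\beta\ne0$. Degree zero gives Hodge classes, and in genus zero all cohomology is tautological. Thus $X$ has tautological Gromov–Witten classes.

The ramification divisor over $Z_0$ is a copy of $Z$, and it is a retract of $X$. Hence every cohomology class of $Z$ is ambient, and $H_2(Z)\to H_2(X)$ is injective. Apply the conjecture and Theorem 1.3 with $N=\mathcal O_X(Z)$. It follows that all Gromov–Witten classes of $Z$ are tautological. ∎

## References

[ABPZ] H. Argüz, P. Bousseau, R. Pandharipande, D. Zvonkine, *Gromov–Witten theory of complete intersections via nodal invariants*, J. Topol. 16 (2023).

[ACGS] D. Abramovich, Q. Chen, M. Gross, B. Siebert, *Punctured logarithmic maps*, EMS Press, 2025.

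[AF] D. Abramovich, B. Fantechi, *Orbifold techniques in degeneration formulas*, Ann. Sc. Norm. Super. Pisa 16 (2016).

[AMW] D. Abramovich, S. Marcus, J. Wise, *Comparison theorems for Gromov–Witten invariants of smooth pairs and of degenerations*, Ann. Inst. Fourier 64 (2014).

[Be] K. Behrend, *Gromov–Witten invariants in algebraic geometry*, Invent. Math. 127 (1997).

[BHPSS] Y. Bae, D. Holmes, R. Pandharipande, J. Schmitt, R. Schwarz, *Pixton's formula and Abel–Jacobi theory on the Picard stack*, Acta Math. 230 (2023).

[CH] A. Chiodo, D. Holmes, *The Hodge-Double-Ramification conjecture and Mumford's formula on the universal Picard stack*, arXiv:2407.09086.

[CJR] Q. Chen, F. Janda, Y. Ruan, *Punctured logarithmic R-maps*, arXiv:2208.04519.

[CJR21] Q. Chen, F. Janda, Y. Ruan, *The logarithmic gauged linear sigma model*, Invent. Math. 225 (2021).

[CJR-I] Q. Chen, F. Janda, Y. Ruan, *Structural formulae in logarithmic gauged linear sigma models I: the tropical decomposition formula*, preprint.

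[CJW] Q. Chen, F. Janda, R. Webb, *Virtual cycles of stable (quasi-)maps with fields*, Adv. Math. 385 (2021).

[CL] H.-L. Chang, J. Li, *Gromov–Witten invariants of stable maps with fields*, Int. Math. Res. Not. (2012).

[FP05] C. Faber, R. Pandharipande, *Relative maps and tautological classes*, J. Eur. Math. Soc. 7 (2005).

[FP13] C. Faber, R. Pandharipande, *Tautological and non-tautological cohomology of the moduli space of curves*, Handbook of Moduli I, 2013.

[FWY] H. Fan, L. Wu, F. You, *Higher genus relative Gromov–Witten theory and double ramification cycles*, J. Lond. Math. Soc. 103 (2021).

[FYZ] T. Feng, Z. Yun, W. Zhang, *Modularity of higher theta series I: cohomology of the generic fiber*, preprint, 2023.

[GJR] S. Guo, F. Janda, Y. Ruan, *All genus Landau–Ginzburg/Calabi–Yau correspondence for quintic 3-folds*, arXiv:2612.38690.

[GP99] T. Graber, R. Pandharipande, *Localization of virtual classes*, Invent. Math. 135 (1999).

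[GP03] T. Graber, R. Pandharipande, *Constructions of nontautological classes on moduli spaces of curves*, Michigan Math. J. 51 (2003).

[GV01] T. Graber, R. Vakil, *On the tautological ring of $\overline M_{g,n}$*, Turkish J. Math. 25 (2001).

[GV05] T. Graber, R. Vakil, *Relative virtual localization and vanishing of tautological classes on moduli spaces of curves*, Duke Math. J. 130 (2005).

[HPPS] C. Haase, A. Paffenholz, L. Piechnik, F. Santos, *Existence of unimodular triangulations: positive results*, Mem. Amer. Math. Soc. 270 (2021).

[Ja] F. Janda, *Gromov–Witten theory of target curves and the tautological ring*, Michigan Math. J. 66 (2017).

[JPPZ] F. Janda, R. Pandharipande, A. Pixton, D. Zvonkine, *Double ramification cycles with target varieties*, J. Topol. 13 (2020).

[Ka] E. Katz, *Formalism for relative Gromov–Witten invariants*, arXiv:math/0507321; proofs in *Line-bundles on stacks of relative maps*, arXiv:math/0507322.

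[Ki] B. Kim, *Logarithmic stable maps*, Adv. Stud. Pure Math. 59 (2010).

[KL] Y.-H. Kiem, J. Li, *Localizing virtual cycles by cosections*, J. Amer. Math. Soc. 26 (2013).

[KO] B. Kim, J. Oh, *Localized Chern characters for 2-periodic complexes*, Selecta Math. 28 (2022).

[Li] J. Li, *A degeneration formula of GW-invariants*, J. Differential Geom. 60 (2002).

[LP] M. Levine, R. Pandharipande, *Algebraic cobordism revisited*, Invent. Math. 176 (2009).

[Ma] C. Manolache, *Virtual pull-backs*, J. Algebraic Geom. 21 (2012).

[MP] D. Maulik, R. Pandharipande, *A topological view of Gromov–Witten theory*, Topology 45 (2006).

[MR] D. Maulik, D. Ranganathan, *Gromov–Witten theory, degenerations, and the tautological ring*, arXiv:2510.04779.
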